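# Weight enumerators and largest members of Tenengolts-type codes with arbitrary moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki expressed the weight enumerator of a code defined by congruences as a sum of character sums. He evaluated the Hamming weight enumerator of Tenengolts' code, whose modulus equals its length. We evaluate the complete weight enumerator for every modulus, with an additional congruence on the number of descents, any rule for ties, and a symbol checksum in any finite abelian group. This gives closed formulas for the sizes of the non-binary shifted Varshamov–Tenengolts (SVT) codes. We find the second term of their asymptotic size and show that the zero residues are in general not optimal. We also determine exactly which growth rates of the moduli make all residues asymptotically equal. Finally, we obtain single-deletion codes larger than Nozaki's maximum, for example for the quaternary alphabet at every even length.

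## 1. Setting and known results

Let $\Sigma=\{0,\dots,r-1\}$ with $r\ge2$, and fix $B\subseteq\Sigma$. A position $i<n$ is a *descent* of $x\in\Sigma^n$ if $x_i>x_{i+1}$, or if $x_i=x_{i+1}\in B$. Let $\delta(x)$ be the number of descents and $\gamma(x)$ the sum of their positions. Give each letter $j$ a label $g_j$ in a finite abelian group $G$, and put $\sigma(x)=\sum_i g_{x_i}$. For $m,\ell\ge1$ define
$$C_{a,b,h}=\{x\in\Sigma^n:\ \gamma(x)\equiv a \ (\mathrm{mod}\ m),\ \ \delta(x)\equiv b\ (\mathrm{mod}\ \ell),\ \ \sigma(x)=h\}.$$

Call the code *standard* if $B=\emptyset$ and $j\mapsto g_j$ is a bijection onto $G$. The family contains the following codes.

- The standard code with $G=\mathbb Z_r$, $g_j=j$, $m=n$, $\ell=1$ is Tenengolts' code $T_{a,h}$. It corrects one deletion [14].
- The same labels with $\ell=2$ and arbitrary $m$ give the non-binary SVT codes [13], in the form listed in [10].
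- Taking $r=2$, $B=\{1\}$ and $G$ trivial gives the Levenshtein codes ($\ell=1$) and the binary SVT codes ($\ell=2$) of length $n-1$, followed by a free bit.

Write $w^x=\prod_i w_{x_i}$. The complete weight enumerator is $W(C)=\sum_{x\in C}w^x$. Put
$$F_n(t,q;w)=\sum_{x\in\Sigma^n}t^{\delta(x)}q^{\gamma(x)}w^x,\qquad F_0=1.$$
For a character $\psi$ of $G$, let $\psi w=(\psi(g_j)w_j)_j$. We write $c_d$ for Ramanujan's sum, $\varphi$ for Euler's function, and $(t;q)_k=\prod_{i=0}^{k-1}(1-tq^i)$.

Nozaki's general formula [10, Theorem 1] is an application of character orthogonality. In our setting it reads
$$W(C_{a,b,h})=\frac1{m\ell|G|}\sum_{\zeta^m=1}\ \sum_{t^\ell=1}\ \sum_{\psi}\zeta^{-a}t^{-b}\,\overline{\psi(h)}\,F_n(t,\zeta;\psi w).\tag{1}$$
Each $F_n$ here is still a sum over $r^n$ words. For Tenengolts' code, Nozaki [10, Theorem 2 and Corollary 3] obtained the Hamming weight enumerator
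$$\frac1{nr}\sum_{d\mid n}\sum_{e\mid r}c_d(a)c_e(h)\bigl(1-z^d+rz^d\,\mathbb 1\{e\mid d\}\bigr)^{n/d}\tag{2}$$
and the maximum size
$$\max_{a,h}|T_{a,h}|=|T_{0,0}|=\frac1{nr}\sum_{d\mid n}\varphi(d)\gcd(r,d)\,r^{n/d}.\tag{3}$$

Bibak and Milenkovic [3] had treated binary codes defined by a linear congruence, and the binary SVT codes. Nozaki lists the non-binary SVT codes but does not evaluate (1) for them, and I know of no later evaluation.

Several combinatorial results are related. The distribution of $\gamma$ modulo $n$ on words of fixed content is an instance of cyclic sieving [12]. Ahlbach and Swanson [1] refined it by *cyclic* descents, again modulo $n$. For permutations, root-of-unity factorizations appear in work of Désarménien and Foata [5] and Han [7], where the specialized variable counts inversions. The case $t=1$, $B=\emptyset$ of Theorem 1 below follows from Olive's $q$-Lucas theorem [11].

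## 2. New results

### Weight enumerators

Define
$$H_d(U)=\frac{\prod_{j\in B}\bigl(1-(-w_j)^dU\bigr)}{\prod_{j\notin B}\bigl(1-w_j^dU\bigr)},\qquad p_d(w)=\sum_{j\notin B}w_j^d-\sum_{j\in B}(-w_j)^d .$$
Thus $H_d(U)=1+p_dU+\cdots$. Write $H=H_1$. Let $A_\alpha(t,q)$ be the coefficient of $\prod_jw_j^{\alpha_j}$ in $F_{|\alpha|}$, where $|\alpha|=\sum_j\alpha_j$.

**Theorem 1.** *Let $\zeta$ be a root of unity of order $d$.*

*(a) Suppose $t^d=1$, and take $0\le k<d$ with $t\zeta^k=1$. If $n=k+dN+s$ with $N\ge0$ and $0\le s<d$, then*
$$F_n(t,\zeta;w)=F_k(t,\zeta;w)\;p_d(w)^N\;F_s(1,\zeta;w).$$

*(b) If $t^d\ne1$, then*
$$F_n(t,\zeta;w)=(t;\zeta)_{n+1}\,[u^n]\ \frac{\sum_{k=0}^{d-1}t^k\prod_{i=0}^{k}H(u\zeta^i)}{1-t^dH_d(u^d)}.$$

*(c) If $B=\emptyset$ and $\alpha=d\beta+\rho$ with $0\le\rho_j<d$, then for every $t$,*
$$A_\alpha(t,\zeta)=A_\beta(t^d,1)\,A_\rho(t,\zeta).$$

With (1), this gives $W(C_{a,b,h})$ for all parameters. For $\ell=1$ the answer is a divisor sum.

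**Corollary 2.** *For $\ell=1$ and all $n,m,B,G$ and labels,*
$$W(C_{a,0,h})=\frac1{m|G|}\sum_{d\mid m}\sum_\psi\overline{\psi(h)}\;p_d(\psi w)^{\lfloor n/d\rfloor}\sum_{y\in\Sigma^{\,n\bmod d}}c_d(\gamma(y)-a)\,\psi(\sigma(y))\,w^y .$$

If $m\mid n$, the innermost sum is $c_d(a)$. For Tenengolts' code and $w=(1,z,\dots,z)$, we have $p_d(\psi w)=1-z^d+rz^d\mathbb 1\{\psi^d=1\}$. Grouping the characters by order then gives (2).

### Larger single-deletion codes

Let $r_d$ be the largest divisor of $r$ all of whose prime factors divide $d$.

**Theorem 3.** *Let $m=n$ and $\ell=1$. The maximum of $|C_{a,0,h}|$ over all abelian groups of order $r$, all bijective labellings, and all $B,a,h$ is*
$$\frac1{nr}\sum_{d\mid n}\varphi(d)\,r_d\,r^{n/d}.\tag{4}$$
*It is attained by a single-deletion-correcting code. It exceeds (3) exactly when some prime $p\mid n$ satisfies $p^2\mid r$.*

For $r=4$ and $n=4,6,8$, formula (4) gives $22,184,2086$, whereas (3) gives $20,178,2070$. The idea of using a non-cyclic group comes from Constantin and Rao's codes for asymmetric errors [4]. The gain is in the lower-order terms, and the leading term $r^{n-1}/n$ is unchanged.

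### Sizes of all standard codes

For standard codes, put $f_n(t,\zeta,\psi)=F_n(t,\zeta;(\psi(g_j))_j)$. By (1),
$$m\ell r\,|C_{a,b,h}|=\sum_{\zeta^m=1}\sum_{t^\ell=1}\sum_\psi\zeta^{-a}t^{-b}\,\overline{\psi(h)}\,f_n(t,\zeta,\psi).\tag{5}$$

**Theorem 4.** *Let $\zeta$ have order $d$, let $\psi$ have order $e$, and let $|t|=1$. Put $L=\operatorname{lcm}(d,e)$ and $v=L/d$. If $e\nmid n$, then $f_n=0$. If $t^d=1$, then Theorem 1(a) applies with $p_d=r\,\mathbb 1\{e\mid d\}$. If $t^d\ne1$, then*
$$f_n(t,\zeta,\psi)=\frac{(t;\zeta)_{n+1}}{rd\,t^d}\sum_{u:\ (1-u^L)^{r/v}=t^d}(u^{-L}-1)\,R(u)\,u^{-n},\tag{6}$$
*where*
$$R(u)=\sum_{k=0}^{d-1}t^k\prod_{i=k+1}^{d-1}(1-u^e\zeta^{ie})^{r/e}.$$

The sum in (6) runs over $rd$ explicit points, which do not depend on $n$.

For example, the ternary SVT codes with $m=2$ and $3\nmid n$ satisfy
$$12\,|C_{a,b,h}|=3^n+(-1)^b\,\frac{2^{n+2}\cos\frac{(n-1)\pi}{3}+1}{3}+(-1)^a3^{\lceil n/2\rceil}+(-1)^{a+b}3^{\lfloor n/2\rfloor+1}.$$
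At $n=4$, the pairs $(a,b)=(0,0),(1,0),(0,1),(1,1)$ give sizes $8,2,7,10$.

### Optimal residues

For $\ell\ge2$ put
$$\lambda=\frac{\sin(\pi/\ell)}{\sin(\pi/(r\ell))},\qquad \mu=\frac{(n-1)(r-1)}{2r}.$$
Here $\mu$ is the mean number of descents. Given $b,h$ and $d\mid m$, define the integer
$$K_d(a)=\sum_y c_d(\gamma(y)-a).$$
The sum is over words $y$ of length $d+(n\bmod d)$ with $\delta(y)\equiv b\pmod{\gcd(d,\ell)}$ and $\sigma(y)\in h+dG$. It depends on $n$ only modulo $d$.

**Theorem 5.** *Fix $r$ and $\ell$, and consider standard codes. The constants in (a) and (b) depend only on $r$ and $\ell$.*

*(a) Suppose $\ell\ge2$ and $(r,\ell)\ne(2,2)$. Then $\sqrt r<\lambda<r$. There are $\varepsilon>0$ and $0<\lambda'<\lambda$ such that, uniformly for $m\le\varepsilon n$,*
$$|C_{a,b,h}|=\frac1{m\ell r}\Bigl(r^n+\frac2r\,\lambda^{n+1}\cos\frac{2\pi(b-\mu)}{\ell}+O(\lambda'^{\,n})\Bigr).$$
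*For large $n$ in this range, every largest code has $b$ congruent modulo $\ell$ to an integer nearest to $\mu$.*

*(b) There is $J$ such that the following holds for $n\ge Jm^3$. Let $a\not\equiv a'\pmod m$, and let $d$ be the least divisor of $m$ with $a\not\equiv a'\pmod d$. If $K_d(a)>K_d(a')$, then $|C_{a,b,h}|>|C_{a',b,h}|$. In particular, if $\gcd(m,2\ell r)=1$ and $m\mid n(n-1)(n-2)$, then $a=0$ is the unique optimal residue for every $b,h$.*

*(c) For fixed $m$, $G$ and labels, the ordering of all triples $(a,b,h)$ by code size, including ties, is eventually periodic in $n$.*

Part (a) covers the non-binary SVT codes with $m$ of order $\log n$, the range used in burst-deletion codes. For $r\ge3$, $\ell=2$ and large $n$, it shows that $b=0$ is not optimal whenever $\cos\pi\mu<0$. The residue $a=0$ can fail as well, as shown in Section 5.

### Large moduli

**Theorem 6.** *Fix $r$, and consider standard codes with $m=m(n)$ and $\ell=\ell(n)$. Then*
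$$|C_{a,b,h}|=(1+o(1))\,\frac{r^{n-1}}{m\ell}\quad\text{uniformly in }a,b,h$$
*if and only if $m=o(n^{3/2})$ and $\ell=o(n^{1/2})$.*

## 3. Proofs of Theorem 1 and Corollary 2

We start from the formal identity
$$\sum_{n\ge0}\frac{F_n(t,q;w)}{(t;q)_{n+1}}\,u^n=\sum_{k\ge0}t^k\prod_{i=0}^kH(uq^i).\tag{7}$$
For $B=\emptyset$ this is due to MacMahon [9]. For general tie rules see Foata and Zeilberger [6]. We include the short proof.

The series $H(u)$ enumerates words without descents. Hence the coefficient of $u^n$ in $\prod_{i=0}^kH(uq^i)$ enumerates pairs $(x,y)$ with weight $w^xq^{\sum y_i}$, where $x\in\Sigma^n$, $k\ge y_1\ge\dots\ge y_n\ge0$, and $y_i>y_{i+1}$ at every descent $i$ of $x$.

Subtract from $y_i$ the number of descents at positions $\ge i$. This lowers $\sum y_i$ by $\gamma(x)$ and leaves an arbitrary weakly decreasing nonnegative sequence bounded by $k-\delta(x)$. Identity (7) now follows from
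$$\sum_{k\ge0}t^k\sum_{k\ge y_1\ge\dots\ge y_n\ge0}q^{\sum y_i}=\frac1{(t;q)_{n+1}}.$$

**Part (b).** Since $\prod_{i=0}^{d-1}(1-z\zeta^i)=1-z^d$, the product of any $d$ consecutive factors $H(u\zeta^i)$ is $H_d(u^d)$. Put $q=\zeta$ in (7), split $k$ into residue classes modulo $d$, and sum the geometric series. This proves (b) as an identity of power series in $t$. Its right side is a rational function of $t$ whose denominator is a power of $1-t^d$. So it holds at every $t$ with $t^d\neq1$.

**Part (a).** Let $S(u)$ be the numerator in (b). We have $S(0)=(1-t^d)/(1-t)$ and $(t;\zeta)_{d+1}=(1-t)(1-t^d)$. Also
$$\frac1{1-t^dH_d(u^d)}=\frac1{1-t^d}+\frac{t^dp_d}{(1-t^d)^2}\,u^d+O(u^{2d}).$$
Therefore (b) gives
$$F_d(t,\zeta;w)=(1-t)\,[u^d]S(u)+t^dp_d .$$
Both sides are polynomials in $t$, so $F_d(1,\zeta;w)=p_d$.

Now suppose $t\zeta^k=1$. A descent at position $i$ contributes the factor $t\zeta^i$, which equals $1$ when $i\equiv k\pmod d$. The sum over words therefore factors across the cuts after positions $k,k+d,\dots,k+dN$. The first block contributes $F_k(t,\zeta;w)$. In each later block, a descent at its $j$-th position has weight $\zeta^j$. These blocks contribute $F_d(1,\zeta;w)^NF_s(1,\zeta;w)$, which proves (a).

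**Part (c).** For $B=\emptyset$, identity (7) says
$$\frac{A_\alpha(t,q)}{(t;q)_{|\alpha|+1}}=\sum_{k\ge0}t^k\prod_j\,[z^{\alpha_j}]\frac1{(z;q)_{k+1}}.\tag{8}$$
Write $k=dM+\kappa$ with $0\le\kappa<d$. Then
$$\frac1{(z;\zeta)_{k+1}}=\frac{Q_\kappa(z)}{(1-z^d)^{M+1}},\qquad Q_\kappa(z)=\prod_{i=\kappa+1}^{d-1}(1-z\zeta^i).$$
Since $\deg Q_\kappa<d$, the coefficient of $z^{d\beta_j+\rho_j}$ is $\binom{\beta_j+M}{M}[z^{\rho_j}]Q_\kappa$. The sums over $M$ and $\kappa$ thus separate. Evaluating the sum over $M$ by (8) at $q=1$ gives
$$\frac{A_\alpha(t,\zeta)}{(t;\zeta)_{|\alpha|+1}}=\frac{A_\beta(t^d,1)}{(1-t^d)^{|\beta|+1}}\ \sum_{\kappa=0}^{d-1}t^\kappa\prod_j[z^{\rho_j}]Q_\kappa .$$
The case $\beta=0$ identifies the last sum as $(1-t^d)A_\rho(t,\zeta)/(t;\zeta)_{|\rho|+1}$. Finally, $(t;\zeta)_{|\alpha|+1}=(1-t^d)^{|\beta|}(t;\zeta)_{|\rho|+1}$. This proves (c). ∎

**Proof of Corollary 2.** Insert Theorem 1(a), with $t=1$ and $k=0$, into (1). Then use the fact that the sum of $\zeta^{\gamma(y)-a}$ over all $\zeta$ of order $d$ is $c_d(\gamma(y)-a)$. ∎

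## 4. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** In Corollary 2 set $m=n$ and all $w_j=1$. Expanding the power of $p_d$ and summing over $\psi$ gives
$$|C_{a,0,h}|=\frac1n\sum_{d\mid n}c_d(a)\sum_{\substack{y\in\Sigma^{n/d}\\ d\sigma(y)=h}}(-1)^{(d-1)\,\#\{i:\,y_i\in B\}}.$$
Each value of $\sigma$ is taken by $r^{n/d-1}$ words $y$. So the inner sum has at most $r^{n/d-1}|G[d]|$ terms, where $G[d]=\{g:dg=0\}$. The order of $G[d]$ divides $r$, and its prime factors divide $d$. Hence $|G[d]|\le r_d$. Since $|c_d(a)|\le\varphi(d)$, the size is at most (4).

Equality holds for $B=\emptyset$, $a=0$, $h=0$ and $G=\prod_p(\mathbb Z_p)^{k_p}$, where $r=\prod_pp^{k_p}$.

Suppose two words of this code have a common subsequence of length $n-1$. Their values of $\sigma$ agree and the labels are distinct, so the two deleted letters are equal. The words therefore have the same ordinary letter sum, and both have $\gamma\equiv0\pmod n$. They lie in one Tenengolts code, so they are equal. Thus the code corrects one deletion.

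Finally, $r_d\ge\gcd(r,d)$ for every $d$. The inequality is strict for $d=p$ when $p^2\mid r$. If no prime $p\mid n$ has $p^2\mid r$, then equality holds for all $d\mid n$. ∎

**Proof of Theorem 4.** The values $\psi(g_j)$ run through the $e$-th roots of unity, each $r/e$ times, and $\psi^d$ has order $v$. Hence
$$H(u)=(1-u^e)^{-r/e},\qquad H_d(u^d)=(1-u^L)^{-r/v},\qquad p_d=r\,\mathbb 1\{e\mid d\}.$$
The right side of (7) is a series in $u^e$, so $f_n=0$ when $e\nmid n$.

Let $t^d\ne1$. Multiply the numerator and denominator in Theorem 1(b) by $\prod_{i=0}^{d-1}H(u\zeta^i)^{-1}$. This gives
$$f_n=(t;\zeta)_{n+1}\,[u^n]\frac{R(u)}{E(u)},\qquad E(u)=(1-u^L)^{r/v}-t^d .$$
We have $\deg R\le r(d-1)<rd=\deg E$. A root $u$ of $E$ has $u\ne0$ and $u^L\ne1$, and there
$$E'(u)=-\frac{rd\,t^du^{L-1}}{1-u^L}\ne0 .$$
Partial fractions give $[u^n]R/E=-\sum_uR(u)/(E'(u)u^{n+1})$, which is (6). ∎

## 5. Proof of Theorem 5

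Let $t^\ell=1$ and $T=t^d\ne1$. For a point $u$ in (6), put
$$\omega=1-u^L,\qquad \xi(u)=\frac{1-T}{u^{d}}.$$
Then $\omega^{r/v}=T$, so $\omega$ is an $r\ell$-th root of unity other than $1$. For $n=dN+s$ with $0\le s<d$, formula (6) becomes
$$f_n=\frac{(t;\zeta)_{s+1}}{rdT}\sum_u(u^{-L}-1)R(u)u^{-s}\,\xi(u)^N.\tag{9}$$

**Lemma 7.** *For $\ell\ge2$ we have $\sqrt r\le\lambda<r$, and $\lambda=\sqrt r$ only for $(r,\ell)=(2,2)$. If $v\ge2$, then $|\xi(u)|\le\sqrt r$. If $v=1$, then $|\xi(u)|\le\lambda$, with equality only for $\omega=\exp(\pm2\pi\mathrm i/(r\ell))$.*

*Proof.* The function
$$\Lambda(\theta)=\frac{\sin(\theta/2)}{\sin(\theta/(2r))}=\sum_{j=0}^{r-1}\cos\frac{(r-1-2j)\theta}{2r}$$
decreases strictly on $[0,\pi]$ from the value $r$, and $\lambda=\Lambda(2\pi/\ell)$. Also $\Lambda(\pi)=\sqrt2$ for $r=2$, and $\Lambda(\pi)>2r/\pi>\sqrt r$ for $r\ge3$. This proves the first statement.

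Let $v=1$, and write $T=\exp(\mathrm i\theta)$ with $2\pi/\ell\le|\theta|\le\pi$. Since $\omega^r=T$, we have $|\arg\omega|\ge|\theta|/r$. Therefore
$$|\xi|=\frac{|1-T|}{|1-\omega|}\le\Lambda(|\theta|)\le\lambda.$$
Equality throughout forces $|\arg\omega|=2\pi/(r\ell)$.

Let $v\ge2$. From $|1-T|\le2$ and $|1-T|\le(r/v)|1-\omega|$ we get
$$|\xi|^v=\frac{|1-T|^v}{|1-\omega|}\le\frac{2^{v-1}r}{v}\le r^{v/2}.$$
The last step is an equality for $v=2$. For larger $v$ we use $r\ge v$. The step follows from $4/3\le\sqrt3$ when $v=3$, and from $2^{v-1}/v\le2^{v-2}\le r^{v/2-1}$ when $v\ge4$. ∎

**Lemma 8.** *There is $D=D(r,\ell)\ge1$ such that $|f_n(t,\zeta,\psi)|\le D^dr^{n/d}$ whenever $t^\ell=1$ and $\zeta$ has order $d$. If also $t^d\ne1$, then $|f_n|\le D^d\lambda^{n/d}$.*

*Proof.* If $t^d=1$, then $|f_n|\le r^{2d}r^{n/d}$. This is trivial for $n<d$ and follows from Theorem 1(a) otherwise.

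If $t^d\ne1$, we use (9). Here $1/(r\ell)\le|u|^L=|1-\omega|\le2$, and $s,e\le L$. Consequently
$$|u^{-L}-1|\le r\ell,\qquad |u|^{-s}\le r\ell,\qquad |R(u)|\le d\,3^{rd},\qquad |(t;\zeta)_{s+1}|\le2^d.$$
There are $rd$ terms, and $|\xi(u)|^N\le\lambda^{n/d}$ by Lemma 7. ∎

**Part (a).** By Lemma 8, the terms of (5) with $\zeta\neq1$ have total absolute value at most
$$\ell r\bigl(D^2r^{n/2}+mD^mr^{n/3}\bigr).$$
Choose $\varepsilon>0$ with $(2D)^\varepsilon\le r^{1/6}$. Then this is $O(r^{n/2})$ for $m\le\varepsilon n$.

The terms with $\zeta=t=1$ contribute $r^n$. For $\zeta=1$ and $t\ne1$, formula (9) gives a fixed finite sum of exponentials in $n$. By Lemma 7, all but two of them have base of modulus less than $\lambda$. Those two have $\psi=1$, $\omega=\exp(\pm2\pi\mathrm i/(r\ell))$ and $t=\omega^r$. For them,
$$\frac{1-t}{1-\omega}=\lambda\exp\Bigl(\pm\frac{\pi\mathrm i(r-1)}{r\ell}\Bigr).$$
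Their contributions to (5) are therefore
$$t^{-b}\,\frac{\omega}{rt}\Bigl(\frac{1-t}{1-\omega}\Bigr)^{n+1}=\frac{\lambda^{n+1}}r\exp\Bigl(\pm\frac{2\pi\mathrm i(\mu-b)}\ell\Bigr).$$
Adding them gives the asymptotic formula.

Since $2r\mu$ is an integer, the cosine takes values in a fixed finite set. Distinct values therefore differ by at least a fixed positive amount, which outweighs the error term for large $n$. So a largest code must maximize the cosine, which is the stated condition on $b$.

**Part (b).** Let $Z_d(a)$ be the part of the right side of (5) in which $\zeta$ has order $d$. It depends on $a$ only modulo $d$. Assume $n\ge2m$. The terms of $Z_d(a)$ are of three kinds.

- If $t^d=1$ and $\psi^d=1$, Theorem 1(a) gives $f_n=r^{\lfloor n/d\rfloor-1}f_{d+(n\bmod d)}$. By orthogonality, these terms sum to $\gcd(d,\ell)\,|G/dG|\,r^{\lfloor n/d\rfloor-1}K_d(a)$.
- If $t^d=1$ and $\psi^d\ne1$, then $p_d=0$ and $f_n=0$.
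- If $t^d\ne1$, then $|f_n|\le D^d\lambda^{n/d}$. There are no such terms when $\ell=1$, and we then read $\lambda$ as $0$.

Now take $d$ as in the statement. Smaller divisors of $m$ contribute equally for $a$ and $a'$. Larger divisors are bounded by Lemma 8. Since $K_d(a)-K_d(a')\ge1$,
$$m\ell r\bigl(|C_{a,b,h}|-|C_{a',b,h}|\bigr)\ge r^{n/d}\Bigl(r^{-2}-2m\ell rD^m\bigl[(\lambda/r)^{n/m}+r^{-n/(m(m+1))}\bigr]\Bigr).$$
This is positive for $n\ge Jm^3$ if $J$ is large enough.

Suppose now that $\gcd(m,2\ell r)=1$. The side conditions in $K_d$ are vacuous, and Theorem 1(a) gives
$$K_d(a)=r\sum_{y\in\Sigma^s}c_d(\gamma(y)-a),\qquad s=n\bmod d.$$
For a prime $d=p$ this becomes
$$K_p(a)=r\bigl(p\cdot\#\{y\in\Sigma^s:\gamma(y)\equiv a\ (\mathrm{mod}\ p)\}-r^s\bigr).\tag{10}$$

The least divisor $d$ of $m$ that does not divide a given $a'\not\equiv0$ is a prime power, and it is odd. If $m\mid n(n-1)(n-2)$, it follows that $s\in\{0,1,2\}$. It remains to check that $K_d$ has its unique maximum modulo $d$ at $0$.

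For $s\le1$, $K_d$ is a positive multiple of $c_d$, so this is clear. For $s=2$,
$$K_d(a)=r\Bigl(\tbinom{r+1}2c_d(a)+\tbinom r2c_d(a-1)\Bigr).$$
If $d$ is prime, the claim follows from (10). If $d=p^j$ with $j\ge2$, then $c_d$ vanishes off the multiples of $p$. At most one of the two summands is then nonzero, and the claim follows from $\binom{r+1}2>\binom r2$.

**Part (c).** By Theorem 1(a) and (9), for $n\ge2m$ in a fixed class modulo $d$, each $f_n$ is a fixed linear combination of powers $\xi^{\lfloor n/d\rfloor}$. Here either $\xi=r$ or $\xi^v=(1-T)^v/(1-\omega)$.

If $\eta\ne1$ is a root of unity, the argument of $1-\eta$ is a rational multiple of $\pi$. So some power of each $\xi$ is a positive real number. Hence there is $P$ such that, along each progression $n=n_0+Pj$ with $n_0\ge2m$, the difference of any two code sizes has the form $\sum_i\kappa_i\theta_i^{\,j}$ with distinct $\theta_i>0$. A real sequence of this form is either identically zero or eventually of one strict sign. ∎

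**Remark.** The condition $m\mid n(n-1)(n-2)$ in (b) cannot be dropped. Among words of length $3$, exactly $\binom{r+2}3$ have $\gamma=0$ and $2\binom{r+1}3$ have $\gamma=1$. The second number is larger for $r\ge5$. For such $r$, let $m\ge5$ be a prime not dividing $\ell r$, and let $n\equiv3\pmod m$ with $n\ge Jm^3$. Then (10) and part (b) give $|C_{1,b,h}|>|C_{0,b,h}|$.

## 6. Proof of Theorem 6

Below, $c$ denotes positive constants depending only on $r$.

**Sufficiency.** For $|z|=1$, let $M(z)$ be the $r\times r$ matrix whose $(i,j)$ entry is $z$ if $i>j$ and $1$ otherwise. Then $M(z)=I+V+\dots+V^{r-1}$, where $V$ is the unitary matrix with nonzero entries $V_{i,i+1}=1$ and $V_{r-1,0}=z$. The eigenvalues $\omega$ of $V$ satisfy $\omega^r=z$, so $|1-\omega|\ge|1-z|/r$. Hence
$$\|M(z)\|\le r-2+\max_\omega|1+\omega|\le r-\frac{|1-z|^2}{4r^2}.$$

With the unitary matrix $\Psi=\operatorname{diag}(\psi(g_j))$, we have
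$$f_n=\mathbf 1^{\mathsf T}\Psi M(t\zeta)\Psi M(t\zeta^2)\cdots M(t\zeta^{n-1})\Psi\mathbf 1.$$
Writing $k=n-1$, we obtain
$$|f_n|\le r^n\exp\Bigl(-\frac1{4r^3}\sum_{j=1}^{k}|1-t\zeta^j|^2\Bigr).$$

Let $\zeta=\exp(\mathrm i\theta)$ with $|\theta|\le\pi$, and write $\frac1k\sum_{j=1}^k\zeta^j=\varrho\exp(\mathrm i\nu)$ with $\varrho\ge0$. Put $\chi=\cos(\nu+\arg t)$. Then
$$\sum_{j=1}^k|1-t\zeta^j|^2=2k(1-\varrho\chi)\ge k(1-\varrho)+\tfrac k2(1-\chi).$$

For $k\ge2$ we have $1-\varrho\ge c\min(1,k^2\theta^2)$. Indeed, if $|\theta|\ge2\pi/k$, then $\varrho\le\pi/(k|\theta|)\le1/2$. Otherwise $\varrho=\frac1k\sum_j\cos\bigl((j-\frac{k+1}2)\theta\bigr)$, and we use $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$.

Since $\ell=o(n^{1/2})$, uniformly in $\nu$,
$$\sum_{t^\ell=1}\exp(-cn(1-\chi))\le2\sum_{j\ge0}\exp(-cnj^2/\ell^2)=O(1).$$
After division by $r^n$, the terms of (5) with $\zeta\ne1$ therefore total
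$$O\Bigl(m\exp(-cn)+\sum_{j\ge1}\exp(-cn^3j^2/m^2)\Bigr)=o(1).$$
The terms with $\zeta=1$ and $t\ne1$ have $\nu=0$, and they total $O\bigl(\sum_{j\ge1}\exp(-cnj^2/\ell^2)\bigr)=o(1)$. The terms with $\zeta=t=1$ total exactly $1$. This proves sufficiency.

**Necessity.** For a uniformly random word, the descent indicators are bounded, stationary and $1$-dependent. A descent has probability $(r-1)/(2r)$, and two consecutive descents have probability $(r-1)(r-2)/(6r^2)$. The asymptotic variance per position is therefore $\tau=(r^2-1)/(12r^2)>0$. The central limit theorem for $1$-dependent variables ([8], and [2] for triangular arrays) gives
$$\frac{\delta-\mathbb E\delta}{n^{1/2}}\Rightarrow N(0,\tau),\qquad \frac{\gamma-\mathbb E\gamma}{n^{3/2}}\Rightarrow N(0,\tau/3).$$

If $m$ is not $o(n^{3/2})$, pass to a subsequence on which $n^{3/2}/m\to x<\infty$. Along it, $m\to\infty$ and
$$\bigl|\mathbb E\exp(2\pi\mathrm i\gamma/m)\bigr|\to\exp(-2\pi^2x^2\tau/3)>0.$$
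Asymptotically equal code sizes would force this expectation to tend to $0$. The same argument applies to $\delta$ and $\ell$. ∎
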